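\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\hat y}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\wo}{w_\circ}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Characterizing the cluster algebras on braid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
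The cluster structure on braid varieties has been constructed in several ways. We characterize it without reference to any construction. On an open Richardson variety of any Lie type, it is the only cluster structure that has no base points on the closed Richardson variety. The same holds for projected Richardson varieties and, in a suitable form, for all braid varieties. We also prove that a full flag variety of rank at least three has, up to translation, only one base point free cluster structure of full rank with the maximal number of frozen variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quite different methods have produced cluster structures on braid varieties, and the outputs that have been compared agree. This article gives a geometric reason. We isolate a property that exactly one cluster structure can have. It involves only the zero loci of the cluster variables, and no seed, quiver or Poisson bracket.

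\subsection{Scientific context}
Let $G$ be a simple, simply connected complex group. Every braid variety $X(\beta)$ for $G$ is a cluster variety, by weaves \cite{CGGLSS} and by Deodhar geometry \cite{GLSB}. Two lines of work bear on whether this structure is canonical.

\begin{enumerate}
\item \emph{Comparisons.} The weave and Deodhar structures are identified in \cite{CGGSSS}, which is our starting point. We call the common structure \emph{standard} and denote it by $\Sigma_\beta$. For positroid varieties, the structures given by different labelings of plabic graphs are identified in \cite{Pr,CLSBW,Wu}. Each of these results concerns explicitly given seeds.

\item \emph{Classification.} Gekhtman, Shapiro and Vainshtein proposed that cluster structures on $G$ are organized by the Belavin--Drinfeld list of Poisson--Lie brackets \cite{GSV12}. Levitt and Yakimov determined the Poisson automorphisms of the open Schubert cell \cite{LY}. On the other hand, a variety can carry inequivalent cluster structures \cite{Zh}, so uniqueness is not a formal matter.
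\end{enumerate}

Here we compare the standard structure with an arbitrary one.

\subsection{Main result}
Our conventions are in Appendix A. A \emph{cluster structure} on an affine variety $X$ presents $\C[X]$ as a skew-symmetrizable cluster algebra or upper cluster algebra, with frozen variables inverted. The zero locus of a mutable variable is a \emph{cluster hypersurface}. Two cluster structures are \emph{equivalent} if they have the same cluster tori. By Proposition \ref{prop:torus}, this is quasi-equivalence in the sense of \cite{Fra}, up to scalars and to reversing connected components of the quiver.

\begin{definition}\label{def:bpf}
Let $\pi$ be a morphism from $X$ to a projective variety, and let $Z$ be the closure of its image. A cluster structure on $X$ is \emph{base point free} for $\pi$ if $Z$ is covered by affine open sets $V$ such that $X\setminus\pi^{-1}(V)$ is a union of cluster hypersurfaces.
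\end{definition}

For instance, this holds if an ample line bundle on $Z$ is generated by sections that pull back to products of cluster variables, up to units.

Write $\beta=\beta_1\cdots\beta_{p+1}$, where $\beta_j$ is a reduced word for $w_j\in W$. For $j\le p$, choose a parabolic subgroup $P_j\supset B$ such that $w_j$ is the shortest element of $w_jW_{P_j}$. The choice $P_j=B$ is always allowed. A point of $X(\beta)$ is a sequence of flags, and the flag between $\beta_j$ and $\beta_{j+1}$ defines a map $\pi_j:X(\beta)\to G/P_j$.

\begin{mdframed}
\begin{theo}[Characterization of the standard cluster structure]
For a cluster structure $\Sigma$ on $X(\beta)$, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is equivalent to $\Sigma_\beta$.
\item $\Sigma$ is base point free for each of $\pi_1,\dots,\pi_p$.
\item Every extremal Pl\"ucker coordinate of every $\pi_j$ is either zero or a cluster monomial of $\Sigma$.
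\end{enumerate}
\end{theo}
\end{mdframed}

Let $v\le w$, with $w$ shortest in $wW_P$. Take $p=1$ and $(w_1,w_2)=(w,v^{-1}\wo)$. Then $\pi_1$ identifies $X(\beta)$ with the open projected Richardson variety $\Pi^\circ_{v,w}\subset G/P$, see \cite[Theorem 3.14]{CGGLSS} and \cite{KLS}. For $P=B$ these are the open Richardson varieties, and for Grassmannians they are the open positroid varieties. Definition \ref{def:bpf} depends only on the inclusion of $\Pi^\circ_{v,w}$ in its closure $\Pi_{v,w}$, so we obtain the following.

\begin{cor}\label{cor:richardson}
Up to equivalence, $\Pi^\circ_{v,w}$ has exactly one cluster structure that is base point free on $\Pi_{v,w}$. Every isomorphism between projected Richardson varieties, possibly of different Lie types, that matches their open parts is an equivalence of the standard cluster structures.
\end{cor}

For the flag variety itself, the open part does not need to be specified in advance. We consider graded cluster structures of full rank on the Cox ring $\C[G/U]$, with frozen variables not inverted, see Definition \ref{def:flag}. They are automatically base point free when the cluster variables generate the ring.

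\begin{thm}[Classification on the flag variety]\label{thm:flag}
Let $G$ have rank $r\ge3$. A cluster structure on $G/B$ has at most $2r$ frozen variables. If it has $2r$ frozen variables and is base point free, then a translate of it by an element of $G$ is standard. In particular, any two such structures have the same clusters, up to translation and scalars.
\end{thm}

The structure of \cite{BFZ,GLS08} satisfies these hypotheses in every type, see \cite{Fr}.

The main difficulty is that the Pl\"ucker coordinates of the $\pi_j$ are not known in advance to provide a seed. We use one of them to define a Hamiltonian $\C^\times$-action, and show that the extreme weight components of cluster monomials are cluster monomials, for \emph{every} cluster structure. Iterating this recovers the Deodhar torus, and one torus determines the structure. Table \ref{table} lists the steps. The implication $(1)\Rightarrow(3)$ was known for positroid varieties \cite{MMSV}. It is closely related to the splicing conjecture of \cite{GKSS}, of which cases are proved in \cite{GKSS,Miz}.

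\begin{table}[h]
\caption{The ingredients of the proof.}\label{table}
\begin{tabular}{|l|l|}
\hline
Proposition \ref{prop:torus} & one cluster torus determines the cluster structure\\ \hline
Lemma \ref{lem:constant} & invariant forms and vector fields pass between tori\\ \hline
Proposition \ref{prop:hamiltonian} & Hamiltonian degenerations preserve cluster monomials\\ \hline
Proposition \ref{prop:unique} & Pl\"ucker coordinates determine the Deodhar torus\\ \hline
Proposition \ref{prop:exist} & Pl\"ucker coordinates are standard cluster monomials\\ \hline
Proposition \ref{prop:bpf} & base point freeness in terms of Pl\"ucker coordinates\\ \hline
\end{tabular}
\end{table}

The Main Theorem falls short of unconditional uniqueness. We do not know whether a braid variety can have a cluster structure with base points. That question is tied to the reachability conjecture for rigid objects in cluster categories, which we do not prove.

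\section{Comparison of tori}\label{sec:tori}

In this section and the next, $X$ is a smooth irreducible affine variety of dimension $d$ with factorial coordinate ring, and $\Sigma$ is a cluster structure on $X$. An \emph{open torus} is an open subset isomorphic to $(\C^\times)^d$. We determine what two open tori of $X$ must have in common.

\subsection{Cluster tori}
Fix a seed $\x=(x_1,\dots,x_d)$ with mutable variables $x_1,\dots,x_n$. Let $T$ be its torus, and let $T_k$ be the torus of its mutation at $k$. The next lemma is well known, cf.\ \cite{BFZ,GLS13}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The open set $X_k:=\{x_j\ne0\text{ for } j\neq k\}$ has coordinate ring $\C[x_k,x_k',x_j^{\pm1}:j\ne k]$.
\item A Laurent monomial in $\x$ is regular on $X$ if and only if its mutable exponents are nonnegative.
\item Mutable variables are prime, and $X\setminus(T\cup T_1\cup\dots\cup T_n)$ has codimension at least two.
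\item For $F\subset[n]$, the seeds obtained from $\x$ without mutating in $F$ form a cluster structure $\Sigma_F$ on $X_F:=\{x_k\ne0\text{ for } k\in F\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\C[X_k]$ contains the stated ring and lies in $\C[T]\cap\C[T_k]$. These two rings are equal by \cite[Lemma 4.1]{BFZ}, which gives (1). Part (2) follows because $x_k$ is not a unit on $X_k$.

A factor of $x_k$ is a unit on $T$, so $x_k$ is irreducible by (2), and hence prime. A point outside the tori in (3) satisfies $x_j=x_k=0$ or $x_k=x'_k=0$, and in each case the two primes are not associate. Part (4) follows from (3), as regular functions extend across codimension two.
\end{proof}

By (2), the cluster monomials are exactly the regular functions that have no zeros on some cluster torus. Also, $d-n$ is the rank of $\C[X]^\times/\C^\times$.

\begin{proposition}\label{prop:torus}
Two cluster structures on $X$ that share a cluster torus are equivalent. In corresponding seeds, the mutable variables agree up to units and the $\y_k$ agree up to an exponent $\pm1$. This exponent is constant on each connected component of the quiver.
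\end{proposition}

\begin{proof}
Let $T$ be the common torus. Modulo units, the regular functions with no zeros on $T$ form the free commutative monoid on $x_1,\dots,x_n$. Thus $T$ determines the mutable variables up to units, and hence the sets $X_k$.

The units of $\C[X_k]$ span the ring $L=\C[x_j^{\pm1}:j\ne k]$, and $L\cap x_k\C[X_k]=(1+\y_k)L$. So $1+\y_k$ is determined up to a unit of $L$. This determines $\y_k$ up to inversion. It also determines $T_k$, which is the locus in $X_k$ where $(1+\y_k)/x_k\ne0$. By induction, $T$ determines all cluster tori. The exponents at $j$ and $k$ agree when $b_{jk}\neq0$, because $b_{jk}$ and $b_{kj}$ have opposite signs in both seeds.
\end{proof}

\subsection{Forms and vector fields}
We call a tensor \emph{constant} on an open torus if it is translation invariant there. We write $\partial_k:=x_k\,\partial/\partial x_k$.

\begin{lemma}\label{lem:constant}
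Let $T',T''\subset X$ be open tori. A rational differential form or vector field that is constant on $T'$ and regular on $T''$ is constant on $T''$.
\end{lemma}

\begin{proof}
A constant form on $T'$ is a linear combination of wedge products of forms $\dlog f$, with $f\in\C(X)^\times$. It therefore has at most logarithmic poles at the generic point of each boundary divisor of $(\mathbb P^1)^d\supset T''$. If it is regular on $T''$, it extends to a global logarithmic form on $(\mathbb P^1)^d$, and these are constant.

The form $\dlog x_1\wedge\dots\wedge\dlog x_d$ only changes sign under mutation, so it is regular on $X$ by Lemma \ref{lem:basic}(3). Hence it is a nonzero constant form on every open torus. Contraction with it reduces the statement for vector fields to the one for forms.
\end{proof}

The next lemma is a version of the description of compatible forms in \cite{GSV05}.

\begin{lemma}\label{lem:form}
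Let $\omega$ be a regular $2$-form on $X$ that is constant on some open torus. In every seed there are scalars $\kappa_1,\dots,\kappa_n$ with $\iota_{\partial_k}\omega=\kappa_k\dlog\y_k$. On each connected component of the quiver, the $\kappa_k$ are positive multiples of one another.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:constant}, $\omega=\dlog x_k\wedge\eta+\omega'$, where $\eta$ and $\omega'$ are constant forms in the other variables. The divisor $\{x_k=0\}\subset X_k$ is reduced and equals $\mathbb A^1\times\{\y_k=-1\}$. The residue of $\omega$ along it is the restriction of $\eta$, which must vanish. Hence $\eta=\kappa_k\dlog\y_k$. The last claim follows from $\kappa_kb_{jk}=\omega(\partial_k,\partial_j)=-\kappa_jb_{kj}$.
\end{proof}

\section{Degeneration of cluster variables}\label{sec:degeneration}

The goal of this section is an operation on $\C[X]$ that is defined without a seed and preserves the cluster monomials of every cluster structure. For a nonzero element $f$ of a $\Z$-graded domain, $\init(f)$ denotes its homogeneous component of lowest degree. We extend $\init$ multiplicatively to fractions.

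\subsection{Initial terms}
The following is a form of Qin's theorem on freezing operators \cite[Theorem 5.11]{Qin}; see also \cite{Mu,CL}. We include a short proof.

\begin{lemma}\label{lem:initial}
Let $F\subset[n]$. Suppose that $\C[X_F]$ is $\Z$-graded, that all variables of $\Sigma_F$ are homogeneous, and that $\deg\y_k>0$ for $k\in F$. Then $\init$ sends cluster monomials of $\Sigma$ to cluster monomials of $\Sigma_F$.
\end{lemma}

\begin{proof}
In every seed of $\Sigma_F$ we have $\deg\y_j=0$ for $j\in[n]\setminus F$, since $x_j'$ is homogeneous. Hence mutations outside $F$ do not change the degrees of the $\y_k$.

We claim that for every seed $t$ of $\Sigma$ there is a seed $s$ of $\Sigma_F$ such that each $\init(x_{i;t})$ is a Laurent monomial in $\x_s$ with coefficient one. As $\init(x_{i;t})\in\C[X_F]$, the lemma then follows from Lemma \ref{lem:basic}(2). The claim holds for the initial seed. Assume it for a pair $(t,s)$, and mutate $t$ at $k$.

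Expand $t$ in terms of $s$ using \eqref{eq:separation}. By positivity, the assumption says that each polynomial $f_i$ becomes $1$ when the variables indexed by $F$ are set to zero. Therefore
\[
\init(x_{i;t})=\x_s^{\tilde g_i},\qquad \init(\y_{k;t})=\y_s^{\,c_k},\qquad g_{ji}\ge0\ \text{ for } j\in[n]\setminus F.
\]
If $c_k$ has a nonzero entry in $F$, then $\y_s^{\,c_k}$ has nonzero degree by sign coherence. Then $\init(1+\y_{k;t})$ is a Laurent monomial, and $s$ also works for $\mu_kt$.

Otherwise $c_k$ is supported outside $F$. For $i\ne k$, \eqref{eq:duality} gives $\sum_jg_{ji}d_jc_{jk}=0$, and the nonzero terms would all have the same sign. So $g_{ji}=0$ whenever $c_{jk}\ne0$ and $i\ne k$. Since $(g_{ji})$ and $(c_{ji})$ are unimodular, there is only one such $j$, and it satisfies $g_{jk}=1$ and $c_k=e_j$. Thus $\init(x_{i;t})$ does not involve $x_{j;s}$ for $i\neq k$. Moreover, $\init(x'_{k;t})$ equals $(1+\y_{j;s})/x_{j;s}$ times a Laurent monomial in the other variables of $s$. So $\mu_js$ works for $\mu_kt$.
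\end{proof}

\subsection{Hamiltonian degenerations}
The sign condition in Lemma \ref{lem:initial} refers to the exchange matrix, which is unknown in our application. We replace it by a condition on a moment map.

\begin{proposition}\label{prop:hamiltonian}
Let $z$ be a cluster monomial in the seed $\x$, and let $F$ index its mutable factors, so that $X_F=\{z\ne0\}$. Let $\C^\times$ act on $X_F$, with a generating vector field $\xi$ that is constant on some open torus. Suppose that
\[
\iota_\xi\omega=a\dlog(uz^m)
\]
for some $\omega$ as in Lemma \ref{lem:form}, some unit $u\in\C[X]^\times$, and some $a\in\C^\times$ and $m>0$. Then the lowest and highest weight components of every cluster monomial of $\Sigma$ are cluster monomials of $\Sigma_F$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:constant}, $\xi$ is constant on every torus of $\Sigma_F$, so all variables of $\Sigma_F$ are homogeneous. For $k\in F$, let $m_k>0$ be the exponent of $x_k$ in $z$. Lemma \ref{lem:form} gives
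\[
a\,m\,m_k=\omega(\xi,\partial_k)=-\kappa_k\deg\y_k .
\]
So the degrees $\deg\y_k$ with $k\in F$ are nonzero, and their sign is constant on each connected component of the quiver. Reversing a component does not change the clusters. We may therefore arrange that all these degrees are positive, and apply Lemma \ref{lem:initial}. For the highest components, do the same with the inverse action.
\end{proof}

We also need a criterion for cluster variables to lie in a common cluster.

\begin{lemma}\label{lem:compatible}
Suppose that $X$ admits some cluster structure of full rank. Then a product $z$ of cluster variables of $\Sigma$ that has no zeros on some open torus $T'$ is a cluster monomial of $\Sigma$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:basic}(3) and \ref{lem:constant}, a constant vector field on a cluster torus is regular on $X$ exactly when it kills every $\y_k$. By Lemma \ref{lem:constant}, the space of such fields does not depend on the torus. So the rank of the exchange matrix is the same for all cluster structures. So is $n$, and hence $\Sigma$ has full rank.

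Choose a seed containing, up to units, as many prime factors of $z$ as possible, and let $F$ index them. By full rank, we can assign integer degrees to its variables so that $\deg\y_k$ is positive for $k\in F$ and zero otherwise. This grades $\C[X_F]$, and all variables of $\Sigma_F$ are homogeneous.

Since $T'\subset X_F$, Lemma \ref{lem:constant} shows that the Euler field of this grading is constant on $T'$. Each prime factor $x$ of $z$ is a unit on $T'$, and is thus homogeneous. By Lemma \ref{lem:initial}, $x=\init(x)$ has no zeros on some torus of $\Sigma_F$. Being prime in $\C[X]$, it is a variable of the corresponding seed up to a unit. By maximality, it is one of those indexed by $F$.
\end{proof}

\section{Characterization on braid varieties}\label{sec:braid}

We now apply Proposition \ref{prop:hamiltonian} to remove the letters of a braid word one at a time.

\subsection{The standard structure}\label{ssec:standard}
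Let $\beta=i_1\cdots i_\ell$ have Demazure product $\delta=\delta(\beta)$. The braid variety $X(\beta)$ consists of the tuples $(F_0,\dots,F_\ell)$ in $G/U$ such that
\[
F_0=U,\qquad F_{k-1}^{-1}F_k=U\dot s_{i_k}U,\qquad F_\ell\in\dot\delta B/U.
\]
Thus $F_k=B_{i_1}(z_1)\cdots B_{i_k}(z_k)U$ for unique $z_1,\dots,z_\ell\in\C$. A point is determined by the images of the $F_k$ in $G/B$, and $H$ acts by translating these images. For an extremal weight $\gamma$, put
\[
\Delta_{k,\gamma}:=\Delta_\gamma(F_k)\in\C[X(\beta)].
\]
In the setting of the Main Theorem, let $k_j$ be the length of $\beta_1\cdots\beta_j$, and fix a dominant weight $\lambda_j$ with stabilizer $W_{P_j}$. The \emph{extremal Pl\"ucker coordinates of $\pi_j$} are the $\Delta_{k_j,\gamma}$ with $\gamma\in W\lambda_j$.

We use the following known facts.

\begin{enumerate}
\item[(S1)] The variety $X(\beta)$ is smooth, irreducible and affine, its coordinate ring is factorial, and $\Sigma_\beta$ has full rank \cite[Sections 3, 5, 6, 8]{CGGLSS}.

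\item[(S2)] The left and right inductive tori
\begin{align*}
T^L_\beta&=\{F_c^{-1}F_\ell\subset B\,\delta(i_{c+1}\cdots i_\ell)\,B\text{ for all } c\},\\
T^R_\beta&=\{F_c\subset B\,\delta(i_1\cdots i_c)\,B\text{ for all } c\}
\end{align*}
are cluster tori of $\Sigma_\beta$, see \cite{CGGLSS} and \cite[Section 3]{CGGSSS}.

\item[(S3)] Put $\delta_c=\delta(i_{c+1}\cdots i_\ell)$, and define $h_c:T^L_\beta\to H$ by $F_c^{-1}F_\ell=Uh_c\dot\delta_cU$. There are nonzero constants $a_c$ such that
\[
\omega_\beta=\sum_{c\,:\,\delta_{c-1}=\delta_c}a_c\,\dlog\alpha_{i_c}(h_{c-1})\wedge\dlog\alpha_{i_c}(h_c)
\]
is regular on $X(\beta)$.
\end{enumerate}

The form in (S3) is the Deodhar form of \cite{GLSB} and \cite[Sections 5.1, 5.2]{CGGSSS}, written for a double braid word with only negative letters. Those references assume $\delta=\wo$. The general case follows by prepending letters and using Lemma \ref{lem:letter}(1) below.

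\subsection{Removing the first letter}
Write $\beta=i\beta'$ and $z=z_1$, and mark objects on $X(\beta')$ with a prime. The first letter is \emph{solid} if $\delta(\beta')=\delta$, and \emph{hollow} otherwise. The isomorphisms below are the usual inductive step of the Deodhar decomposition, cf.\ \cite{MR}.

\begin{lemma}\label{lem:letter}
Let $\gamma$ be an extremal weight, $m=\langle\gamma,\alpha_i^\vee\rangle$, and $k\geq 1$.
\begin{enumerate}
\item In the hollow case, $F_{k}=\dot s_iF'_{k-1}$ defines an isomorphism $X(\beta')\cong X(\beta)$. It matches $T^L_{\beta'}$ with $T^L_\beta$, and $\Delta_{k,\gamma}$ is a nonzero multiple of $\Delta'_{k-1,s_i\gamma}$.

\item In the solid case, $F_k=y_i(z^{-1})\alpha_i^\vee(z)F'_{k-1}$ defines an isomorphism $\C^\times\times X(\beta')\cong\{z\ne0\}\subset X(\beta)$. It matches $\C^\times\times T^L_{\beta'}$ with $T^L_\beta$. In increasing powers of $z$,
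\begin{equation}\label{eq:expansion}
\Delta_{k,\gamma}=\begin{cases}
z^m\Delta'_{k-1,\gamma} & \text{if } m\ge0,\\
z^m\Delta'_{k-1,\gamma}+\dots+c\,\Delta'_{k-1,s_i\gamma} & \text{if } m<0,
\end{cases}
\end{equation}
with $c\in\C^\times$. The field $\xi=z\,\partial/\partial z$ on the product satisfies
\begin{equation}\label{eq:moment}
\iota_\xi\omega_\beta=-2a_1\dlog\big(\alpha_i(h_0)^{-1}z^2\big),
\end{equation}
and $\alpha_i(h_0)$ is a unit on $X(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(z)=y_i(z^{-1})\alpha_i^\vee(z)$. A computation in $\mathrm{SL}_2$ gives $B_i(z)=g(z)x_i(-z^{-1})$, so $F_1=g(z)U$ when $z\ne0$. In both cases $s_i\delta<\delta$, so $y_i(z^{-1})$ fixes every point of $\dot\delta B/U$. Hence $F_1$ and $F_\ell$ are in relative position $\delta$ if $z\ne0$, and in position $s_i\delta$ if $z=0$. This position is at most $\delta(\beta')$, which forces $z=0$ in the hollow case. The isomorphisms and the statements on tori follow, since the double cosets $F_a^{-1}F_b$ are unchanged by translation. The action of $\dot s_i$ on extremal weight spaces completes (1).

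Let $f$ be the Chevalley generator with $y_i(t)=\exp(tf)$, and let $v=\sum v_\mu$ be a sum of weight vectors. The component of weight $\gamma$ in $g(z)v$ is
\[
\sum_{q\ge0}z^{m+q}\,\frac{f^q}{q!}\,v_{\gamma+q\alpha_i}.
\]
As $\gamma$ is extremal, the $\alpha_i$-string through it has ends $\gamma$ and $s_i\gamma$, and both weight spaces are lines. This gives \eqref{eq:expansion}.

Finally, $F_\ell=h_0\dot\delta U$, so $h_0$ is regular on $X(\beta)$. The $h_c$ with $c\ge1$ do not depend on $z$, and $h_0=\alpha_i^\vee(z)h_1$. Thus $\iota_\xi\omega_\beta=2a_1\dlog\alpha_i(h_1)$, which is \eqref{eq:moment}.
\end{proof}

\begin{example}
Let $G=\mathrm{SL}_3$ and $\beta=121\cdot121$. The line in the flag $F_3$ has Pl\"ucker coordinates $(z_1z_3-z_2,\,z_3,\,1)$, and the plane has $(z_2,\,z_1,\,1)$. In particular, $z=z_1$ is a Pl\"ucker coordinate. If the line in $F'_2$ has coordinates $(a,b,1)$, then $z_1z_3-z_2=za$ and $z_3=z^{-1}b+a$, as in \eqref{eq:expansion}.\hfill$\Box$
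\end{example}

\subsection{From Pl\"ucker coordinates to the Deodhar torus}
We allow a torus factor, since one appears at each solid letter. Call a regular function \emph{split} if it is zero or a unit times a product of cluster variables. These variables need not lie in one cluster.

\begin{proposition}\label{prop:unique}
Let $S$ be a torus, and let $\Sigma$ be a cluster structure on $S\times X(\beta)$ in which all extremal Pl\"ucker coordinates of $\pi_1,\dots,\pi_p$ are split. Then $S\times T^L_\beta$ is a cluster torus of $\Sigma$.
\end{proposition}

\begin{proof}
We use induction on $\ell+p$. If $p=0$, then $X(\beta)$ is a point, and a cluster structure on $S$ has no mutable variables. If $\beta_1$ is empty, we discard it.

Otherwise write $w_1=s_iw'$, where $i$ is the first letter. The element $w'$ is again shortest in its coset, so $\beta'$ inherits a factorization with the same $P_j$. In the hollow case, Lemma \ref{lem:letter}(1) permutes the Pl\"ucker coordinates, and we conclude by induction.

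Consider the solid case. Put $\gamma=w'\lambda_1$. Then $m=\langle\gamma,\alpha_i^\vee\rangle>0$, because $s_iw'>w'$ and $s_iw'\lambda_1\ne w'\lambda_1$. Since $F'_{k_1-1}\subset U\dot w'U$, the function $\Delta'_{k_1-1,\gamma}$ is a nonzero constant. By \eqref{eq:expansion}, $\Delta_{k_1,\gamma}$ is a nonzero multiple of $z^m$, so $z$ is split. It has no zeros on $S\times T^L_\beta$. By (S1) and Lemma \ref{lem:compatible}, it is a cluster monomial of $\Sigma$.

By \eqref{eq:moment}, Proposition \ref{prop:hamiltonian} applies to the pullback of $\omega_\beta$. Here $\Sigma_F$ is a cluster structure on $(S\times\C^\times)\times X(\beta')$. Since $\init$ is multiplicative, it sends nonzero split functions for $\Sigma$ to split functions for $\Sigma_F$. By \eqref{eq:expansion}, each nonzero $\Delta'_{k_j-1,\gamma}$ equals $\init(\Delta_{k_j,\gamma})$ up to a power of the unit $z$. So $\Sigma_F$ satisfies the hypothesis for $\beta'$. By induction, $S\times\C^\times\times T^L_{\beta'}=S\times T^L_\beta$ is a cluster torus of $\Sigma_F$, and hence of $\Sigma$.
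\end{proof}

The converse uses the highest components in \eqref{eq:expansion}.

\begin{proposition}\label{prop:exist}
For every $k$ and every extremal weight $\gamma$, the function $\Delta_{k,\gamma}$ is zero or a cluster monomial of $\Sigma_\beta$.
\end{proposition}

\begin{proof}
Fix a dominant weight $\lambda$. We treat all words at once, moving up through $W\lambda$. Start with $\gamma=\wo\lambda$. The function $\Delta_\gamma$ has no zeros on $BvB/U$ if $v\lambda=\wo\lambda$, and vanishes there otherwise. So $\Delta_{k,\gamma}$ is zero or has no zeros on the cluster torus $T^R_\beta$.

Assume the claim for $\gamma$, and let $\langle\gamma,\alpha_i^\vee\rangle<0$. Given a word $\beta'$ with $\Delta'_{k,s_i\gamma}\ne0$, set $\beta=i\beta'$. In the hollow case, Lemma \ref{lem:letter}(1) and Proposition \ref{prop:torus} show that $\Delta'_{k,s_i\gamma}$ is a cluster monomial.

In the solid case, $z$ is a cluster monomial in the seed of $T^L_\beta$. By \eqref{eq:expansion} and Proposition \ref{prop:hamiltonian}, the highest component $c\,\Delta'_{k,s_i\gamma}$ of $\Delta_{k+1,\gamma}$ is a cluster monomial of $(\Sigma_\beta)_F$. This structure contains the torus $\C^\times\times T^L_{\beta'}$. By Proposition \ref{prop:torus}, all its tori have the form $\C^\times\times T$ with $T$ a torus of $\Sigma_{\beta'}$. So $\Delta'_{k,s_i\gamma}$ is a cluster monomial of $\Sigma_{\beta'}$.
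\end{proof}

\subsection{Base points}

\begin{proposition}\label{prop:bpf}
A cluster structure on $X=X(\beta)$ is base point free for $\pi=\pi_j$ if and only if all extremal Pl\"ucker coordinates of $\pi$ are split.
\end{proposition}

\begin{proof}
Write $P=P_j$, $\lambda=\lambda_j$ and $Z=\overline{\pi(X)}$. The affine open sets $O_u=\{\Delta_{u\lambda}\ne0\}$ cover $G/P$. This proves the ``if'' direction.

For the converse, observe first that $H$ preserves $T^L_\beta$, so its vector fields are constant there. By Lemma \ref{lem:constant}, they are constant on every open torus. Hence all cluster hypersurfaces are $H$-stable.

Suppose that $Z\cap O_u\neq\emptyset$. Some cocharacter $\chi$ of $H$ contracts $O_u$ to $uP$, so $uP\in Z$. Let $V\ni uP$ be an affine open set as in Definition \ref{def:bpf}. It suffices to prove that $V=Z\cap O_u$.

Since $V$ is affine, each component of $Z\setminus V$ has codimension one. It lies in the closure of $Z\setminus\pi(X)$ or in the closure of $\pi(X\setminus\pi^{-1}V)$. Both are proper $H$-stable closed subsets of $Z$, so it is a component of one of them. As $H$ is connected, $V$ is $H$-stable. It therefore contains $Z\cap O_u$.

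Let $f\in\C[V]$ satisfy $f(\chi(t)v)=t^ef(v)$. Restricting to the dense subset $Z\cap O_u$ shows that $e>0$ or $f$ is constant. Such functions span $\C[V]$, so $\chi$ contracts all of $V$ to $uP$. Hence $V\subset O_u$.
\end{proof}

\subsection{Proof of the Main Theorem}
Equivalent structures have the same cluster monomials, so Proposition \ref{prop:exist} gives $(1)\Rightarrow(3)$. Proposition \ref{prop:bpf} gives $(3)\Rightarrow(2)$. If (2) holds, then $T^L_\beta$ is a cluster torus of $\Sigma$ by Propositions \ref{prop:bpf} and \ref{prop:unique}, and (1) follows from Proposition \ref{prop:torus}.\qed

\section{Classification on the flag variety}\label{sec:flag}

This section proves Theorem \ref{thm:flag}. The new task is to identify the frozen variables. The ring $R=\C[G/U]$ is factorial, its units are the nonzero scalars, and it is graded by dominant weights through the right action of $H$.

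\begin{definition}\label{def:flag}
A \emph{cluster structure on $G/B$} is a mutation class of seeds of full rank whose variables are homogeneous elements of $R$, such that
\[
R\subset\C[x_1^{\pm1},\dots,x_n^{\pm1},x_{n+1},\dots,x_d]
\]
for every seed. It is \emph{base point free} if the products of cluster variables, mutable or frozen, that have regular dominant degree have no common zero on $G/B$.
\end{definition}

Let $\beta_\circ$ be the concatenation of two reduced words for $\wo$. The map $(h,F_\bullet)\mapsto F_{\ell(\wo)}h$ identifies $H\times X(\beta_\circ)$ with the locus in $\Spec R$ where all $\Delta_{\omega_i}$ and $\Delta_{\wo\omega_i}$ are nonzero. A cluster structure on $G/B$ is \emph{standard} if these $2r$ functions are its frozen variables, up to scalars, and its cluster tori are the products of $H$ with those of $\Sigma_{\beta_\circ}$.

\begin{proof}[Proof of Theorem \ref{thm:flag}]
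Each seed gives an open chart $(\C^\times)^n\times\C^{d-n}$ of $\Spec R$. As in Lemma \ref{lem:basic}, mutable variables are prime, and the charts of a seed and its neighbors cover $\Spec R$ up to codimension two. A frozen variable is irreducible on a chart and is not divisible by any mutable variable, so it is prime as well.

\smallskip
\emph{Step 1: the torus action.} The rescalings of a seed that fix all $\y_k$ form a group, whose identity component $\mathbb T$ is a torus of dimension $d-n$. It rescales every cluster variable, acts on $R$, and contains the grading torus $H$. The quotient $\mathbb T/H$ acts faithfully on $G/B$, because a graded automorphism acting trivially on $G/B$ is a scalar in each fundamental degree.

The connected automorphism group of $G/B$ is the adjoint group \cite{Dem}. Hence $d-n\le2r$. Assume from now on that equality holds. After a translation, $\mathbb T$ is the image of $H\times H$. All cluster variables are then eigenvectors for the left action of $H$.

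\smallskip
\emph{Step 2: the Poisson structure.} By full rank, there is a Poisson bivector that is constant on every cluster torus, and for which the Hamiltonian field of $\log\y_k$ is a nonzero multiple of $\partial_k$ \cite{GSV03}. It is regular on each chart, and hence on $G/U$. Being $\mathbb T$-invariant, it descends to an $H$-invariant Poisson structure $\varpi$ on $G/B$. Each frozen variable defines an $H$-stable Poisson hypersurface, as one sees in a chart.

By Lemma \ref{lem:poisson}, after translating by an element of $N_G(H)$, we have $\varpi=c\,\varpi_{\rm st}+\varpi_0$ with $\varpi_0$ induced from $\wedge^2\hh$. Suppose that $c=0$. The $\y_k$ are $H$-invariant rational functions on $G/B$, so they are Casimirs. Then $\partial_1,\dots,\partial_n$ are tangent to the fibers of $G/U\to G/B$. Since $n=\ell(\wo)-r\ge r$, they span the tangent spaces of these fibers. The frozen variables then have degree zero and are constant, which is absurd. So $c\neq0$.

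\smallskip
\emph{Step 3: the frozen variables.} Every $H$-stable subvariety is Poisson for $\varpi_0$. Thus the $2r$ frozen hypersurfaces are Poisson for $\varpi_{\rm st}$. The open Richardson variety $\Pi^\circ_{e,\wo}$ is a single $H$-orbit of symplectic leaves of $\varpi_{\rm st}$ \cite{GY}, so it is disjoint from them. Its complement has exactly $2r$ components. Hence the frozen variables are the $\Delta_{\omega_i}$ and $\Delta_{\wo\omega_i}$, up to scalars. Inverting them gives a cluster structure on $H\times X(\beta_\circ)$.

\smallskip
\emph{Step 4: the mutable variables.} For $u\in W$, some product of cluster variables of regular dominant degree $\lambda$ is nonzero at $uB$. It is an $H$-eigenvector and extremal weights have multiplicity one, so it is a multiple of $\Delta_{u\lambda}$. Every $\Delta_{u\omega_i}$ divides it and is therefore split. By Propositions \ref{prop:unique} and \ref{prop:torus}, the structure is standard.

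Corresponding mutable variables of two standard structures are primes of $R$ that agree up to a Laurent monomial in the frozen variables and a scalar. They are therefore proportional.
\end{proof}

\section{Appendix A: Notation and conventions}

\subsection{Lie theory}
Fix a Borel subgroup $B=HU$, with Weyl group $W$, longest element $\wo$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. A pinning gives maps $\phi_i:\mathrm{SL}_2\to G$, and we set
\[
x_i(t)=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
y_i(t)=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
B_i(t)=\phi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix},\quad \dot s_i=B_i(0).
\]
The lift $\dot w$ is the product of the $\dot s_i$ along a reduced word. An \emph{extremal weight} is a weight $\gamma=u\lambda$ with $\lambda$ dominant. If $v_\lambda$ is a highest weight vector of the irreducible module $V_\lambda$, then $\Delta_\gamma(gU)$ is the coordinate of $gv_\lambda$ in the weight line $\gamma$. This function is defined up to a scalar, and $\Delta_{u\lambda}\Delta_{u\mu}$ is proportional to $\Delta_{u(\lambda+\mu)}$.

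\subsection{Cluster structures}
A seed consists of free generators $\x=(x_1,\dots,x_d)$ of $\C(X)$ and an integer $d\times n$ matrix $(b_{jk})$ whose top $n\times n$ block is skew-symmetrizable. Its \emph{quiver} has vertex set $[n]$, with $j$ and $k$ joined if $b_{jk}\neq0$. \emph{Reversing} a component negates the corresponding columns. The seed has \emph{full rank} if $(b_{jk})$ has rank $n$. We assume that no column is zero, as a variable with a zero column is a unit and may be declared frozen. The exchange relations are
\[
x_kx_k'=(1+\y_k)\prod_jx_j^{\max(-b_{jk},0)},\qquad \y_k=\prod_jx_j^{b_{jk}}.
\]

A \emph{cluster structure} on $X$ is a mutation class of seeds whose variables are regular on $X$, whose frozen variables are units, and such that $\C[X]\subset\C[\x^{\pm1}]$ for each seed. The \emph{cluster torus} of a seed is $\{x_1\cdots x_n\ne0\}$. A \emph{cluster monomial} is a monomial in the mutable variables of one seed, times any unit of $\C[X]$.

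For any two seeds $s$ and $t$, and for $i,k\in[n]$, we have
\begin{equation}\label{eq:separation}
x_{i;t}=\x_s^{\tilde g_i}f_i(\y_s),\qquad
\y_{k;t}=\y_s^{\,c_k}\prod_{i=1}^nf_i(\y_s)^{b_{ik;t}},
\end{equation}
where $\tilde g_i=(g_{ji})_j\in\Z^d$ and $c_k=(c_{jk})_j\in\Z^n$ \cite{FZ}. The polynomials $f_i$ have nonnegative integer coefficients and constant term $1$, and the nonzero entries of each $c_k$ have the same sign \cite{GHKK}. By \cite{NZ}, the $n\times n$ matrices $(g_{ji})$ and $(c_{ji})$ are unimodular, and there are positive integers $d_j$ with
\begin{equation}\label{eq:duality}
\sum_{j=1}^ng_{ji}\,d_j\,c_{jk}=d_k\,\delta_{ik}.
\end{equation}

\section{Appendix B: Invariant Poisson structures on the flag variety}

Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. The standard Poisson structure $\varpi_{\rm st}$ on $G/B$ is induced by $\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}$. The lemma below combines a cohomology computation of the kind made in \cite{VX} with the simplest case of \cite{BD}.

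\begin{lemma}\label{lem:poisson}
Let $r\ge3$. Every $H$-invariant Poisson structure on $G/B$ is an $N_G(H)$-translate of $c\,\varpi_{\rm st}+\varpi_0$, with $c\in\C$ and $\varpi_0$ induced from $\wedge^2\hh$.
\end{lemma}

\begin{proof}
View $\bb$, $\g$ and $\mathcal T=\g/\bb$ as homogeneous bundles. For the cohomology computation, take the roots of $\bb$ to be negative. By Bott's theorem \cite{Bott}, $V_\lambda$ occurs in $H^j$ of the line bundle of weight $\mu$ only if $\mu=w(\lambda+\rho)-\rho$ with $\ell(w)=j$. If $j<r$, some simple root has the same coefficient in $\mu$ and in $\lambda$. All coefficients of a nonzero dominant weight are positive, and those of the weights of $S^q\bb$ are nonpositive. Hence $G$ acts trivially on $H^j(S^q\bb)$ for $j\le2$.

For $q>0$, the space $H^0(\wedge^q\mathcal T)$ has no invariants, since zero is not a weight of $\wedge^q(\g/\bb)$. Consider the Koszul resolutions
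\[
0\to S^q\bb\to S^{q-1}\bb\otimes\g\to\dots\to\wedge^q\g\to\wedge^q\mathcal T\to0
\]
and the maps $\sigma_q:\wedge^q\g\to H^0(\wedge^q\mathcal T)$.
\begin{itemize}
\item The kernel and cokernel of $\sigma_1$ are $H^0(\bb)$ and $H^1(\bb)$. They are trivial modules, so both vanish.
\item Hence $\ker\sigma_2\cong H^1(S^2\bb)$, and the cokernel of $\sigma_2$ embeds in $H^2(S^2\bb)$. Since $\wedge^2\g$ has no invariants, $\sigma_2$ is bijective and $H^1(S^2\bb)=0$.
\item Hence $\ker\sigma_3$ embeds in $H^2(S^3\bb)$, and lies in the line $(\wedge^3\g)^G$.
\end{itemize}

A Poisson structure is therefore $\sigma_2(A)$ for a unique $A\in\wedge^2\g$, and the Schouten square of $A$ is invariant. Viewing $A$ as a skew operator on $\g$, this says that
\[
[Ax,Ay]-A\big([Ax,y]+[x,Ay]\big)=-c^2[x,y]
\]
for some $c\in\C$. If $A$ is $H$-invariant, it preserves $\hh$, and $Ae_\alpha=c_\alpha e_\alpha$ with $c_{-\alpha}=-c_\alpha$. Taking $(x,y)=(e_\alpha,e_{-\alpha})$ gives $c_\alpha=\pm c$. If $c=0$, we are done. Otherwise, taking $(x,y)=(e_\alpha,e_{\alpha'})$ shows that $\{\alpha:c_\alpha=c\}$ is closed under addition of roots. It is thus a positive system, and these are conjugate under $W$.
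\end{proof}

\end{document}
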